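\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theoremMain}{Main Theorem}
\newtheorem*{theoremKey}{Theorem \ref{key}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{question}{Question}

\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
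\newcommand{\cW}{\mathcal W}
\newcommand{\bS}{\mathbb S}
\newcommand{\bR}{\mathbf R}
\newcommand{\hC}{\widehat C}
\newcommand{\la}{\longrightarrow}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}

\title[Lefschetz properties for determinantal rings]{On the weak and strong Lefschetz properties for determinantal rings of rectangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I_t$ be the ideal of $t$-minors of an $m\times n$ matrix of indeterminates, $m\le n$, in a polynomial ring $R$ of characteristic zero. We prove that $R/I_t$ has the strong Lefschetz property whenever its $h$-vector is nondecreasing, which happens exactly when $n\ge (t-1)(m-t+1)^2+m-t+1$. Thus, for every $m$, all but finitely many determinantal rings with $m$ rows have the strong Lefschetz property. We obtain the weak Lefschetz property in a larger range, and we show that the last Lefschetz map has maximal rank for all $t,m,n$. As an application, we prove the first overdetermined case of the determinantal Fr\"oberg conjecture in this larger range. The proof uses the Fourier--Mukai transform on an elliptic curve.
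\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $K$ be a field of characteristic zero and let $B$ be a standard graded Cohen--Macaulay $K$-algebra of dimension $d$. Choose general linear forms $\underline\theta=\theta_1,\dots,\theta_d$ and $L$, and set $A=B/(\underline\theta)$. The ring $B$ has the \textit{weak Lefschetz property (WLP)} if each map $\times L\colon A_{i-1}\to A_i$ is injective or surjective. It has the \textit{strong Lefschetz property (SLP)} if the same holds for each map $\times L^k\colon A_{i-k}\to A_i$. The numbers $h_i=\dim_KA_i$ form the \textit{$h$-vector} of $B$.

This paper is concerned with generic determinantal rings. Let $X$ be an $m\times n$ matrix of indeterminates, let $R=K[X]$, and let $I_t$ be the ideal of $t$-minors of $X$, where $2\le t\le m\le n$.

\begin{question}\label{question}
Does $R/I_t$ have the WLP (resp.\ SLP)?
\end{question}

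The question arises in two settings. The first is that of Gr\"obner degenerations. By results of Wiebe \cite{Wi} and Murai \cite{Mu}, both properties pass from an initial ideal to the ideal, and Murai asked whether the converse is true when the initial ideal is square-free. Yu \cite{Yu} answered this negatively: if $t<m$, then, apart from a short list of sizes, the quotient by the diagonal initial ideal $\init(I_t)$ fails the WLP. The second setting is the MinRank problem. Faug\`ere, Safey El Din and Spaenlehauer \cite{FSS} proposed a determinantal version of Fr\"oberg's conjecture, which predicts the Hilbert series for the minors of a general matrix of forms in too few variables. For linear forms, its first overdetermined case is equivalent to the WLP for $R/I_t$.

The SLP is known in two situations. If $t=m$, then $A$ is the quotient of a polynomial ring by a power of its maximal ideal. If $m=n$, then $R/I_t$ is Gorenstein, and Yu \cite[Section 4]{Yu} deduced the SLP from the work of Soll--Welker \cite{SW}, Rubey--Stump \cite{RSt} and Adiprasito \cite{Ad} on simplicial spheres. Adiprasito, Katz, Oba, Papadakis and Petrotou \cite{AKOPP} recently treated square matrices by means of $F$-purity in characteristic $2$. In addition, the cases $(t,m,n)=(3,4,5)$ and $(3,4,6)$ were checked by computer in \cite{Yu}. To our knowledge, no infinite family with $3\le t<m<n$ was known to have even the WLP. Here the diagonal initial ideal is of no help, by Yu's theorem, and the $h$-vector is not symmetric.

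Throughout the paper we set
$$r=t-1,\qquad a=m-r,\qquad s=ra.$$
Then $\dim R/I_t=rn+s$, and $s$ is the socle degree of $A$. We prove the following.

\begin{theoremMain}
Let $2\le t\le m\le n$.
\begin{itemize}
\item[$i$)] If $n\ge a(s+1)$, then $R/I_t$ has the SLP. This inequality holds if and only if the $h$-vector of $R/I_t$ is nondecreasing.
\item[$ii$)] If $n\ge \frac12(a+1)(s+1)$, then $R/I_t$ has the WLP.
\item[$iii$)] If $n\ge(\sqrt{2a+2}-1)(s+1)$, then $\times L\colon A_{i-1}\to A_i$ has maximal rank for every $i$, with at most one exception.
\end{itemize}
\end{theoremMain}

In particular, for each $m$ the SLP holds for every $t$ and all but finitely many $n$. For the submaximal minors ($t=m-1$) it holds as soon as $n\ge 4m-6$. All three parts come from the next statement, which is the main result of Section~\ref{study}.

\begin{theorem}\label{key}
Let $2\le t\le m\le n$ and $1\le j\le s$. For general $\underline\theta$ and $L$, the map $\times L\colon A_{s-j}\to A_{s-j+1}$ is
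\begin{itemize}
\item[$i$)] injective if $jn\ge (s+1)(a+j-1)$,
\item[$ii$)] surjective if $jn\le (s+1)(a-j+1)$.
\end{itemize}
In particular, $\times L\colon A_{s-1}\to A_s$ has maximal rank for all $t,m,n$.
\end{theorem}

For $j\ge2$ there is a gap between the two inequalities, so we do not answer Question~\ref{question} for all sizes. In the range of part $ii$) of the Main Theorem we obtain the case of the conjecture of \cite{FSS} mentioned above (Corollary~\ref{froberg}). We also obtain non-Gorenstein counterexamples to Murai's question for every $t$ and every $m>t$ (Corollary~\ref{murai}).

The proof runs as follows. The kernel and the cokernel of $\times L$ are cohomology groups of an exterior power of a Steiner bundle on a Grassmannian. We construct such a bundle from an elliptic curve, a stable bundle of rank $r$ and degree $s+1$ on it, and a line bundle of degree $n$. The two groups then become the cohomology of a complex on the curve, and their vanishing becomes a question about slopes. To estimate these slopes we replace $n$ by auxiliary degrees close to $n-a$, where Bott's theorem controls the Fourier--Mukai transform of the complex. A symmetric power of the curve carries the estimates back to degree $n$.

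Several ingredients have classical sources. The passage to the Grassmannian is the Kempf--Lascoux--Weyman technique \cite{We}. Our bundles are variants of Schwarzenberger bundles; see \cite{AM} for Steiner and Schwarzenberger bundles on Grassmannians, and \cite{EH,CHS} for the cohomology of general Steiner bundles on projective space. For the classical Schwarzenberger bundles, exterior powers were described through symmetric powers of $\mathbb P^1$ by Raicu and Sam \cite{RSa}. Lemma~\ref{nondeg} is a genus one analogue of the nondegeneracy of a generic linear control system \cite{BB}. Semistability has been applied to Lefschetz properties before, through syzygy bundles on $\mathbb P^2$ \cite{HMNW,BK}.

Section~\ref{prelim} contains the background on determinantal rings, Grassmannians and elliptic curves. Theorem~\ref{key} is proved in Section~\ref{study}. In Section~\ref{lef} we derive the Main Theorem and its applications, and describe what remains open.

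\section{Preliminaries}\label{prelim}

Ranks of multiplication maps for general linear forms are unchanged by field extension. We therefore assume from now on that $K$ is algebraically closed.

\subsection{Some results on determinantal rings}
The ring $R/I_t$ is Cohen--Macaulay of dimension $d=r(m+n-r)=rn+s$, and its canonical module is generated in one degree \cite[Section 7.3]{BH}. That degree is $rn$ \cite{BH2}. Hence, for every linear system of parameters $\underline\theta$, the socle of $A=R/(I_t,\underline\theta)$ is $A_s$.

\begin{lemma}\label{level}
Let $\underline\theta$ be a linear system of parameters of $R/I_t$, let $L\in R_1$, and let $1\le i\le s$.
\begin{itemize}
\item[$i$)] If $\times L\colon A_{i-1}\to A_i$ is injective, then so is $\times L\colon A_{k-1}\to A_k$ for all $k\le i$.
\item[$ii$)] If $\times L\colon A_{i-1}\to A_i$ is surjective, then so is $\times L\colon A_{k-1}\to A_k$ for all $k\ge i$.
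\item[$iii$)] If $\times L\colon A_{i-1}\to A_i$ is injective (resp.\ surjective), then the same is true for general $\underline\theta$ and $L$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $A$ has no socle below degree $s$, a nonzero homogeneous element of the ideal $0:_AL$ of degree at most $i-1$ has a nonzero multiple of degree $i-1$. This proves $i$). Part $ii$) holds because $A/LA$ is standard graded. For $iii$), the systems of parameters form an open set on which the numbers $h_i$ are constant, and $\dim_K[R/(I_t,\underline\theta,L)]_i$ is upper semicontinuous.
\end{proof}

\subsection{Steiner bundles and Bott's theorem}
Let $U$ and $V$ be vector spaces of dimensions $m$ and $n$, and identify $R$ with $\Sym(U^*\otimes V^*)$. Let $G$ be the Grassmannian of $r$-dimensional subspaces of $U$, with tautological subbundle $\cR\subseteq U\otimes\cO_G$ and $\cO_G(1)=\det\cR^*$. Then $\dim G=s$ and $\omega_G=\cO_G(-m)$. We write $\bS_\lambda$ for the Schur functor of a partition $\lambda$, so that $\bS_{(l)}=\Sym^l$. We need the following case of Bott's theorem \cite[Corollary 4.1.9]{We}.

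\begin{lemma}[Bott]\label{bott}
Let $\lambda$ be a partition with at most $r$ parts, let $\kappa\in\mathbb Z$, and set $x_k=\lambda_k+\kappa+m-k$ for $1\le k\le r$. If $0\le x_k\le a-1$ for some $k$, then $(\bS_\lambda\cR^*)(\kappa)$ has no cohomology. Otherwise its cohomology is concentrated in degree $aq$, where $q$ is the number of negative $x_k$.
\end{lemma}

\begin{definition}
Let $W$ be a vector space of dimension $d+1$. A linear map $\varphi\colon U\otimes V\to W$ is \textit{admissible} if it is injective on $\Lambda\otimes V$ for every $\Lambda\in G$. Its \textit{Steiner bundle} is the bundle $\cE$, of rank $s+1$ and determinant $\cO_G(n)$, defined by
\begin{equation}\label{steiner}
0\la\cR\otimes V\la W\otimes\cO_G\la\cE\la0.
\end{equation}
\end{definition}

Admissibility means that $\ker\varphi$ contains no nonzero tensor of rank at most $r$. So a general $\varphi$ is admissible. Moreover, if $\varphi$ is admissible, then a general basis of $W^*$ pulls back to linear forms $\theta_1,\dots,\theta_d,L$ such that $\underline\theta$ is a system of parameters of $R/I_t$.

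\begin{lemma}\label{koszul}
For these forms and every $i\ge1$,
\begin{align*}
\ker(\times L\colon A_{i-1}\to A_i)&\cong H^{i-1}(G,\ext^i\cE^*),\\
\coker(\times L\colon A_{i-1}\to A_i)&\cong H^{i}(G,\ext^i\cE^*).
\end{align*}
\end{lemma}
\begin{proof}
The dual of \eqref{steiner} gives a right resolution of $\ext^i\cE^*$ whose term in cohomological degree $l$, for $0\le l\le i$, is
\begin{equation}\label{resolution}
\Sym^l(\cR^*\otimes V^*)\otimes\ext^{i-l}W^*=\bigoplus_{|\lambda|=l}\bS_\lambda\cR^*\otimes\bS_\lambda V^*\otimes\ext^{i-l}W^*.
\end{equation}
These bundles have no higher cohomology by Lemma~\ref{bott}, and the algebra $\bigoplus_lH^0(G,\Sym^l(\cR^*\otimes V^*))$ is $R/I_t$ \cite[Section 6.1]{We}. Taking global sections therefore gives the degree $i$ strand of the Koszul complex of $\underline\theta,L$ on $R/I_t$. Hence
$$H^{i-p}(G,\ext^i\cE^*)\cong H_p(\underline\theta,L;R/I_t)_i\cong H_p(L;A)_i,$$
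where the second isomorphism holds because $\underline\theta$ is a regular sequence. Now take $p=1$ and $p=0$.
\end{proof}

\begin{corollary}\label{lastdifference}
With $p=\dim_K H^0(G,\cO_G(n-m))$, we have
$$h_s-h_{s-1}=p\cdot\frac{n-a(s+1)}{n-a}.$$
\end{corollary}
\begin{proof}
Since $\ext^s\cE^*\cong\cE(-n)$, Lemma~\ref{koszul} and Serre duality give
$$h_s-h_{s-1}=\dim_K H^0(\cE^*(n-m))-\dim_K H^1(\cE^*(n-m)).$$
By the Borel--Weil theorem and the hook content formula, $H^0(\cR^*(n-m))$ has dimension $prn/(n-a)$. The dual of \eqref{steiner} now shows that
\[h_s-h_{s-1}=(rn+s+1)p-\frac{prn^2}{n-a}=p\cdot\frac{n-a(s+1)}{n-a}.\qedhere\]
\end{proof}

\subsection{Sheaves on an elliptic curve}\label{elliptic}
Let $C$ be an elliptic curve with origin $o$, and let $\hC=\Pic^0(C)$. Let $\cP$ be the Poincar\'e bundle on $C\times\hC$, normalized to be trivial on $\{o\}\times\hC$. The \textit{Fourier--Mukai transform} \cite{Muk} is the equivalence
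$$\Phi\colon D^b(C)\la D^b(\hC),\qquad \Phi(T)=\bR\mathrm{pr}_{\hC*}(\mathrm{pr}_C^*T\otimes\cP).$$
The \textit{slope} of a bundle is its degree divided by its rank. Torsion sheaves are regarded as semistable of slope $+\infty$. We use the following standard facts.

\begin{itemize}
\item[(E1)] Stable bundles exist for every coprime rank and degree. A semistable sheaf $\cF$ has $H^1(\cF)=0$ if its slope is positive, and $H^0(\cF)=0$ if its slope is negative. If its slope is zero, then $\cF\otimes P$ has no cohomology for general $P\in\hC$. Every object of $D^b(C)$ is a finite direct sum of shifts of semistable sheaves. See \cite{At} and \cite[Chapter 14]{Po}.
\item[(E2)] Tensor products of semistable bundles are semistable, and hence so are their Schur functors \cite[Theorem 3.1.4]{HL}.
\item[(E3)] Let $\cF$ be semistable of rank $\rho$ and degree $e$. If $e>0$, then $\Phi(\cF)$ is a semistable bundle of rank $e$ and degree $-\rho$. If $e\le0$, then $\Phi(\cF)[1]$ is a semistable sheaf of rank $-e$ and degree $\rho$. See \cite[Chapter 14]{Po}.
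\item[(E4)] Let $C^{(j)}$ be the $j$-th symmetric power of $C$, let $\sigma\colon C^{(j)}\to C$ be the sum map, and let $\cO(1)$ be the line bundle of the divisor $o+C^{(j-1)}$. Then $\cN=\sigma_*\cO(1)$ is stable of rank $j$ and degree $1$, and $C^{(j)}=\operatorname{Proj}\Sym\cN$ with tautological bundle $\cO(1)$. See \cite{At,CC}.
\end{itemize}

\begin{definition}
Let $T$ be an object of $D^b(C)$ or $D^b(\hC)$, with cohomology sheaves $\cH^k(T)$. For $p\in\mathbb Z$ and $\mu\in\mathbb Q$, we write
\begin{itemize}
\item $T\succeq(p,\mu)$ if $\cH^k(T)=0$ for $k>p$ and every semistable summand of $\cH^p(T)$ has slope at least $\mu$;
\item $T\preceq(p,\mu)$ if $\cH^k(T)=0$ for $k<p$ and every semistable summand of $\cH^p(T)$ has slope at most $\mu$.
\end{itemize}
\end{definition}

We say that $T$ is an \textit{extension} of $T'$ and $T''$ if there is an exact triangle $T'\to T\to T''\to T'[1]$.

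\begin{lemma}\label{slopes}
The following statements hold.
\begin{itemize}
\item[$i$)] The conditions $\succeq(p,\mu)$ and $\preceq(p,\mu)$ are preserved by extensions. Tensoring with a semistable bundle of slope $\mu'$ replaces $\mu$ by $\mu+\mu'$ in either condition.
\item[$ii$)] Let $\mu>0$. If $\Phi(T)\succeq(p+1,\mu)$, then $T\succeq(p,-1/\mu)$. If $\Phi(T)\preceq(p+1,\mu)$, then $T\preceq(p,-1/\mu)$.
\item[$iii$)] Let $T\in D^b(C)$ and let $P\in\hC$ be general. If $T\succeq(p,0)$, then $H^{p+1}(C,T\otimes P)=0$. If $T\preceq(p,0)$, then $H^{p}(C,T\otimes P)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
A lower bound on Harder--Narasimhan slopes passes to quotients and extensions of sheaves, and an upper bound passes to subsheaves and extensions. So $i$) follows from the long exact sequence of cohomology sheaves and (E2).

For $ii$) we may assume, by (E1), that $T$ is a semistable sheaf of slope $\tau$ placed in degree $k$. If $\tau>0$, then $\Phi(T)$ lies in degree $k$ and has slope at most $0$. The first hypothesis then forces $k\le p$, and the second forces $k\ge p+1$. If $\tau\le0$, then $\Phi(T)$ lies in degree $k+1$ and has slope $1/|\tau|\in(0,+\infty]$. The first hypothesis then says that $k<p$, or $k=p$ and $\tau\ge-1/\mu$. The second says that $k>p$, or $k=p$ and $\tau\le-1/\mu$. In each case the conclusion follows.

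In $iii$) the two groups are $H^1(\cH^p(T)\otimes P)$ and $H^0(\cH^p(T)\otimes P)$, respectively, and they vanish by (E1).
\end{proof}

\section{A study of the map $\times L\colon A_{s-j}\to A_{s-j+1}$}\label{study}

In this section we prove the following result, stated in the introduction.

\begin{theoremKey}
Let $2\le t\le m\le n$ and $1\le j\le s$. For general $\underline\theta$ and $L$, the map $\times L\colon A_{s-j}\to A_{s-j+1}$ is
\begin{itemize}
\item[$i$)] injective if $jn\ge (s+1)(a+j-1)$,
\item[$ii$)] surjective if $jn\le (s+1)(a-j+1)$.
\end{itemize}
\end{theoremKey}

By Lemma~\ref{level} $iii$), one good admissible map is enough. Lemma~\ref{nondeg} provides a family of admissible maps. Lemma~\ref{transfer} moves the cohomology of their Steiner bundles to the curve $C$, and Lemma~\ref{estimate} gives the required bounds on slopes.

Since $s+1=ra+1$ is prime to $r$, we can fix a stable bundle $\cS$ on $C$ of rank $r$ and degree $s+1$. Note that $\dim_KH^0(\cS)=s+1\ge m$, because $s+1-m=(r-1)(a-1)$.

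\begin{lemma}\label{nondeg}
Let $U\subseteq H^0(\cS)$ be a general subspace of dimension $m$. Then, for every $r$-dimensional subspace $\Lambda\subseteq U$, the evaluation map $\Lambda\otimes\cO_C\to\cS$ is an injective map of sheaves.
\end{lemma}
\begin{proof}
Call a subspace of $H^0(\cS)$ \textit{degenerate} if its evaluation map is not injective. We show that a general $U$ contains no minimal degenerate subspace of dimension at most $r$.

Let $\Lambda$ be such a subspace, of dimension $k+1$. Then $1\le k\le r-1$, and the image of $\Lambda\otimes\cO_C$ has rank $k$. Let $\cF\subseteq\cS$ be the saturation of this image, and let $e=\deg\cF$. If there were a nonzero map $f\colon\cF\to\cO_C$, then some $k$-dimensional subspace of $\Lambda$ would consist of sections of $\ker f$. As $\ker f$ has rank $k-1$, this contradicts minimality. By Serre duality $H^1(\cF)=0$, so $\dim_K H^0(\cF)=e$ and $k+1\le e\le s+1$.

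A nonzero map $\cS/\cF\to\cF$ would give a nonzero nilpotent endomorphism of the stable bundle $\cS$. Therefore $\Ext^1(\cF,\cS/\cF)=0$, again by Serre duality. By Riemann--Roch, the Quot scheme of $\cS$ has dimension at most
$$\dim_K\Hom(\cF,\cS/\cF)=k(s+1)-re$$
at the point $\cS/\cF$. Hence the subspaces $\Lambda$ with given $k$ and $e$ form a family of dimension at most
$$k(s+1)-re+(k+1)(e-k-1)\le k(s+1)-r(k+1),$$
where we used $k+1\le r$ and $k+1\le e$.

Containing a given $\Lambda$ is a condition of codimension $(k+1)(s+1-m)$ on $U$. This exceeds the bound above by
$$s+1-(k+1)a\ge s+1-ra=1.$$
There are only finitely many pairs $(k,e)$, so the lemma follows.
\end{proof}

Fix such a subspace $U$, and let $G$ be its Grassmannian as in Section~\ref{prelim}. On $G\times C$ define $\cQ$ by
$$0\la\cR\boxtimes\cO_C\la\cO_G\boxtimes\cS\la\cQ\la0.$$
The first map is injective on every fiber over $G$. Hence $\cQ$ is flat over $G$, its support is finite over $G$, and its fibers have length $s+1$.

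For an integer $\nu\ge1$, set $\cV_\nu=\Phi(\cO_C(\nu o))$ and $\cW_\nu=\Phi(\cS(\nu o))$. By (E3) these are semistable bundles on $\hC$, with
\begin{equation}\label{ranks}
\operatorname{rk}\cV_\nu=\nu,\quad\deg\cV_\nu=-1,\qquad\operatorname{rk}\cW_\nu=r\nu+s+1,\quad\deg\cW_\nu=-r.
\end{equation}
Pull the sequence above back to $G\times C\times\hC$, tensor it with $\cO_C(\nu o)\otimes\cP$, and push it forward to $G\times\hC$. Line bundles of positive degree on $C$ have no $H^1$, so we obtain an exact sequence of vector bundles
\begin{equation}\label{family}
0\la\cR\boxtimes\cV_\nu\la\cO_G\boxtimes\cW_\nu\la\cE_\nu\la0,
\end{equation}
where $\cE_\nu$ is the direct image of $\cQ\otimes\cO_C(\nu o)\otimes\cP$. It has rank $s+1$, and \eqref{ranks} gives
\begin{equation}\label{det}
\det\cE_\nu=\cO_G(\nu)\boxtimes\delta_\nu\qquad\text{with}\qquad\deg\delta_\nu=0.
\end{equation}
We write $\cE_{\nu,P}$ for the restriction of $\cE_\nu$ to $G\times\{P\}$. For $\nu=n$, this is the Steiner bundle of the multiplication map
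\begin{equation}\label{multiplication}
U\otimes H^0(P(no))\la H^0(\cS\otimes P(no)).
\end{equation}
The target has dimension $rn+s+1=d+1$, and the map is admissible by Lemma~\ref{nondeg}.

For the rest of this section, fix $j$ with $1\le j\le s$ and set
$$i=s+1-j.$$
Let $\pi\colon G\times\hC\to\hC$ be the projection. In the next two lemmas the twist $\cO_G(-n)$ stays fixed while $\nu$ varies.

\begin{lemma}\label{transfer}
There are objects $T_\nu\in D^b(C)$, for $\nu\in\mathbb Z$, with the following properties.
\begin{itemize}
\item[$i$)] For $\nu\ge1$ we have $\Phi(T_\nu)\cong\bR\pi_*\big(\ext^j\cE_\nu\otimes\cO_G(-n)\big)$.
\item[$ii$)] For all $P\in\hC$ and all $k$ we have $H^k(C,T_n\otimes P)\cong H^k(G,\ext^i\cE_{n,P}^*)$.
\item[$iii$)] For every integer $b\ge1$, the object $T_n$ is an iterated extension of the objects
$$(T_{n-b-l}\otimes\cN_l)[l],\qquad 0\le l\le j-1,$$
where $\cN_l$ is a semistable bundle on $C$ of slope $(b+l)/j$.
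\end{itemize}
\end{lemma}
\begin{proof}
Let $p_1,\dots,p_j\colon G\times C^j\to G\times C$ be the projections. The symmetric group $\mathfrak S_j$ acts on $p_1^*\cQ\otimes\dots\otimes p_j^*\cQ$ by permuting the factors. Let $\cQ^{(j)}$ be the summand of its direct image on $G\times C^{(j)}$ on which $\mathfrak S_j$ acts by the sign character. With the notation of (E4), define
$$\cM=\bR\mathrm{pr}_{C^{(j)}*}\big(\cQ^{(j)}\otimes\cO_G(-n)\big),\qquad T_\nu=\bR\sigma_*\big(\cM\otimes\cO(\nu)\big).$$

$i$) Consider the line bundle $\cO(\nu)\otimes(\sigma\times\mathrm{id})^*\cP$ on $C^{(j)}\times\hC$. By the theorem of the cube, its pullback to $C^j\times\hC$ is the tensor product of the $j$ pullbacks of $\cO_C(\nu o)\otimes\cP$. This identification is $\mathfrak S_j$-equivariant. Indeed, the two actions differ by a character, and both are trivial on the fibers over $\{(o,\dots,o)\}\times\hC$.

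The support of $\cQ$ is finite, hence affine, over $G$. So the direct image on $G\times\hC$ of
$$\bigotimes_{k=1}^jp_k^*\big(\cQ\otimes\cO_C(\nu o)\otimes\cP\big)$$
is $\cE_\nu^{\otimes j}$, with $\mathfrak S_j$ permuting the factors, and the higher direct images vanish. Taking sign components, we find that the derived direct image on $G\times\hC$ of
$$\cQ^{(j)}\otimes\cO(\nu)\otimes(\sigma\times\mathrm{id})^*\cP$$
is $\ext^j\cE_\nu$. Now tensor with $\cO_G(-n)$ and push forward from $G\times C^{(j)}\times\hC$ to $\hC$. Going through $G\times\hC$ gives the right side of $i$). Going through $C\times\hC$ gives $\Phi(T_\nu)$, by flat base change and the projection formula.

$ii$) The same argument, with $\cP$ replaced by the single line bundle $P$, gives
$$H^k(C,T_n\otimes P)\cong H^k\big(G,\ext^j\cE_{n,P}\otimes\cO_G(-n)\big).$$
Since $\cE_{n,P}$ has rank $i+j$ and determinant $\cO_G(n)$, the bundle on the right is $\ext^i\cE_{n,P}^*$.

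$iii$) Let $N$ be a vector space of dimension $j$. The $b$-th power of the maximal ideal of $\Sym N$ has a $\mathrm{GL}(N)$-equivariant linear resolution. Its $l$-th term, for $0\le l\le j-1$, is generated in degree $b+l$ by the hook representation $\bS_{(b,1^l)}N$ \cite{BE}. Apply this to the bundle $\cN$ of (E4), and set $\cN_l=\bS_{(b,1^l)}\cN$. We obtain an exact sequence of vector bundles on $C^{(j)}$:
$$0\to\sigma^*\cN_{j-1}\otimes\cO(n-b-j+1)\to\dots\to\sigma^*\cN_0\otimes\cO(n-b)\to\cO(n)\to0.$$
By (E2), $\cN_l$ is semistable of slope $(b+l)/j$. Tensor this sequence with $\cM$, apply $\bR\sigma_*$, and use the projection formula.
\end{proof}

\begin{lemma}\label{estimate}
Let $\nu\ge1$.
\begin{itemize}
\item[$i$)] If $\nu\le n-a$, then $T_\nu\preceq(s-1,-\nu/i)$.
\item[$ii$)] If $\nu\ge n-a$, then $T_\nu\succeq(i-1,-\nu/i)$.
\end{itemize}
\end{lemma}
\begin{proof}
Set $\kappa=\nu-n$. By \eqref{det},
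$$\ext^j\cE_\nu\otimes\cO_G(-n)\cong\ext^i\cE_\nu^*\otimes\big(\cO_G(\kappa)\boxtimes\delta_\nu\big).$$
Resolve $\ext^i\cE_\nu^*$ as in \eqref{resolution}, using the dual of \eqref{family}. By Lemma~\ref{transfer} $i$), $\Phi(T_\nu)$ is then an iterated extension of the objects
\begin{equation}\label{pieces}
\bR\Gamma\big(G,(\bS_\lambda\cR^*)(\kappa)\big)\otimes\cB_\lambda[-|\lambda|],\qquad
\cB_\lambda=\bS_\lambda\cV_\nu^*\otimes\ext^{i-|\lambda|}\cW_\nu^*\otimes\delta_\nu.
\end{equation}
Here $\lambda$ runs over the partitions with at most $r$ parts and $|\lambda|\le i$. By (E2) and \eqref{ranks}, each nonzero $\cB_\lambda$ is semistable of slope
\begin{equation}\label{slopeB}
\frac{|\lambda|}{\nu}+\frac{r(i-|\lambda|)}{r\nu+s+1}\ \le\ \frac i\nu,
\end{equation}
with equality when $|\lambda|=i$. Suppose that the object \eqref{pieces} is nonzero, and let $x_1>\dots>x_r$ and $q$ be as in Lemma~\ref{bott}. Then this object is a direct sum of copies of $\cB_\lambda$ placed in degree $|\lambda|+aq$.

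$i$) Here $\kappa\le-a$. We claim that
\begin{equation}\label{degree}
|\lambda|+aq\ge s.
\end{equation}
This is clear if $q=r$, so assume that $p=r-q$ is positive. First, $-\kappa\ge a+q$. For $q=0$ this is the hypothesis, and for $q\ge1$ it follows from
$$-1\ge x_{p+1}\ge\kappa+m-p-1=\kappa+a+q-1.$$
Next, $x_p\ge a$ by Lemma~\ref{bott}, and $x_p=\lambda_p+\kappa+a+q$. Hence $\lambda_p\ge-\kappa-q\ge a$. Therefore $|\lambda|\ge pa=s-aq$, which is \eqref{degree}.

By \eqref{slopeB} and \eqref{degree}, each object \eqref{pieces} is $\preceq(s,i/\nu)$. The same then holds for $\Phi(T_\nu)$, and Lemma~\ref{slopes} $ii$) gives the claim.

$ii$) Here $x_r\ge\kappa+a\ge0$, so $q=0$. The object \eqref{pieces} thus lies in degree $|\lambda|\le i$, and its slope is $i/\nu$ if it lies in degree $i$. Hence $\Phi(T_\nu)\succeq(i,i/\nu)$, and we conclude again by Lemma~\ref{slopes} $ii$).
\end{proof}

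\begin{proof}[Proof of Theorem~\ref{key}]
Take the linear forms given by \eqref{multiplication} for a general $P\in\hC$. By Lemma~\ref{koszul} and Lemma~\ref{transfer} $ii$), the map $\times L\colon A_{i-1}\to A_i$ has kernel $H^{i-1}(C,T_n\otimes P)$ and cokernel $H^i(C,T_n\otimes P)$. In view of Lemma~\ref{slopes} $iii$) and Lemma~\ref{level} $iii$), it suffices to show that $T_n\preceq(i-1,0)$ in case $i$), and that $T_n\succeq(i-1,0)$ in case $ii$). Since $i+j=s+1$, for every $u$ we have
\begin{equation}\label{identity}
\frac uj-\frac{n-u}{i}=\frac{(s+1)u-jn}{ij}.
\end{equation}

$i$) Since $j<s+1$, the hypothesis gives $n>a+j-1$. Apply Lemma~\ref{transfer} $iii$) with $b=a$. All the indices $n-a-l$ lie between $1$ and $n-a$. By Lemma~\ref{estimate} $i$) and \eqref{identity},
$$(T_{n-a-l}\otimes\cN_l)[l]\preceq\Big(s-1-l,\ \frac{(s+1)(a+l)-jn}{ij}\Big).$$
If $l<j-1$, then $s-1-l>i-1$. If $l=j-1$, then $s-1-l=i-1$, and the second entry is at most $0$ by hypothesis. So each of these objects is $\preceq(i-1,0)$, and hence so is $T_n$.

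$ii$) The hypothesis shows that $b=a-j+1$ is positive. Apply Lemma~\ref{transfer} $iii$) with this $b$. All the indices $n-b-l$ are at least $n-a\ge1$. By Lemma~\ref{estimate} $ii$) and \eqref{identity},
$$(T_{n-b-l}\otimes\cN_l)[l]\succeq\Big(i-1-l,\ \frac{(s+1)(b+l)-jn}{ij}\Big).$$
If $l>0$, then $i-1-l<i-1$. If $l=0$, then the second entry is at least $0$ by hypothesis. So each of these objects is $\succeq(i-1,0)$, and hence so is $T_n$.
\end{proof}

\begin{remark}
The reason why nothing is lost for $j=1$ can be seen directly. For $\nu=n-a$, the only partition that contributes to \eqref{pieces} is the rectangle $(a^r)$. Hence
$$\Phi(T_{n-a})[s]\cong\bS_{(a^r)}\cV_{n-a}^*\otimes\delta_{n-a},$$
which is a single semistable bundle. Since $T_n=T_{n-a}\otimes\cO_C(ao)$, it follows that $T_n[s-1]$ is a semistable bundle of slope $(a(s+1)-n)/s$. This agrees with Corollary~\ref{lastdifference}.
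\end{remark}

\section{Lefschetz properties for $R/I_t$}\label{lef}

The three parts of the Main Theorem are Theorem~\ref{slp}, Theorem~\ref{wlp} and Proposition~\ref{onedegree}. In this section $\underline\theta$ and $L$ are general.

\begin{theorem}\label{slp}
The following conditions are equivalent:
\begin{itemize}
\item[$i$)] $n\ge a(s+1)$;
\item[$ii$)] $\times L^k\colon A_{i-k}\to A_i$ is injective for all $0\le k\le i\le s$;
\item[$iii$)] $h_0\le h_1\le\dots\le h_s$.
\end{itemize}
If they hold, then $R/I_t$ has the SLP.
\end{theorem}
\begin{proof}
Assume $i$). By Theorem~\ref{key} with $j=1$, the map $\times L\colon A_{s-1}\to A_s$ is injective. By Lemma~\ref{level} $i$), so are all the preceding maps, and composing them gives $ii$). Clearly $ii$) implies $iii$), and $iii$) implies $i$) by Corollary~\ref{lastdifference}. Finally, $ii$) gives the SLP because $A_i=0$ for $i>s$.
\end{proof}

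\begin{theorem}\label{wlp}
If $1\le j<s$ and
$$\frac{(s+1)(a+j)}{j+1}\le n\le\frac{(s+1)(a-j+1)}{j},$$
then $R/I_t$ has the WLP. In particular, $R/I_t$ has the WLP for all $n\ge\frac12(a+1)(s+1)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{key}, applied to $j+1$ and to $j$, multiplication by $L$ is injective from $A_{s-j-1}$ to $A_{s-j}$ and surjective from $A_{s-j}$ to $A_{s-j+1}$. Lemma~\ref{level} then gives the WLP. For the last statement, combine the case $j=1$ with Theorem~\ref{slp}. (If $s=1$, then $a=1$ and Theorem~\ref{slp} alone suffices.)
\end{proof}

\begin{proposition}\label{onedegree}
If $n\ge(\sqrt{2a+2}-1)(s+1)$, then $\times L\colon A_{i-1}\to A_i$ has maximal rank for every $i$, with at most one exception.
\end{proposition}
\begin{proof}
If $a=1$, this follows from Theorem~\ref{slp}. Let $a\ge2$ and write $g=s+1$, so that $n>g$. By Theorem~\ref{key}, the map $A_{s-j}\to A_{s-j+1}$ has maximal rank unless
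$$\frac{g(a+1)}{n+g}<j<\frac{g(a-1)}{n-g}.$$
The right end point minus the left one equals $2g(ag-n)/(n^2-g^2)$. This is at most $1$ exactly when $(n+g)^2\ge(2a+2)g^2$, which is our hypothesis. An open interval of length at most $1$ contains at most one integer.
\end{proof}

We now turn to the two applications. Let $c=(m-r)(n-r)$ be the height of $I_t$, and let $h(z)=\sum_ih_iz^i$. For a power series $f$, let $[f]_+$ be obtained by deleting all terms from the first nonpositive coefficient on. Let $M$ be a general $m\times n$ matrix of linear forms in $k<c$ variables. The conjecture of Faug\`ere, Safey El Din and Spaenlehauer predicts that the quotient by the $t$-minors of $M$ has Hilbert series $[(1-z)^{c-k}h(z)]_+$; see \cite[Conjecture 1 and Theorem 2]{FSS}.

\begin{corollary}\label{froberg}
Let $M$ be a general $m\times n$ matrix of linear forms in $S=K[y_1,\dots,y_{c-1}]$.
\begin{itemize}
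\item[$i$)] If $n\ge\frac12(a+1)(s+1)$, or if $n$ lies in one of the intervals of Theorem~\ref{wlp}, then $S/I_t(M)$ has Hilbert series $[(1-z)h(z)]_+$.
\item[$ii$)] For all $n\ge m$, the ideal $I_t(M)$ contains every form of degree $s$ if and only if $n\le a(s+1)$.
\end{itemize}
\end{corollary}
\begin{proof}
Since $mn-(d+1)=c-1$, the ring $S/I_t(M)$ is isomorphic to $A/LA$ for general $\underline\theta$ and $L$. Part $i$) is then a restatement of the WLP. Part $ii$) follows from the case $j=1$ of Theorem~\ref{key} and from Corollary~\ref{lastdifference}.
\end{proof}

\begin{corollary}\label{murai}
Let $2\le t<m$ and $n\ge a(s+1)$. Then $R/I_t$ has the SLP, while the quotient by its square-free diagonal initial ideal $\init(I_t)$ does not have the WLP.
\end{corollary}
\begin{proof}
The first claim is Theorem~\ref{slp}. For $t<m\le n$, Yu \cite[Main Theorem]{Yu} showed that $R/\init(I_t)$ fails the WLP if $t=2$ and $mn\ge16$, if $t=3$ and $mn\ge24$, or if $t\ge4$ and $mn\ge(t+1)(t+2)$. Here $m\ge t+1$, and $a\ge2$ gives $n\ge4t-2$, so the relevant inequality holds.
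\end{proof}

\begin{examples}
\leavevmode
\begin{itemize}
\item[$i$)] Let $t=m-1$. Then $a=2$ and $s+1=2m-3$. The ring $R/I_{m-1}$ has the SLP for $n\ge4m-6$ and the WLP for $n\ge3m-4$.

\item[$ii$)] Let $t=3$ and $m=12$. Then $R/I_3$ has the SLP for $n\ge210$. It has the WLP for $n\ge116$ and for $84\le n\le94$. For $n\ge78$, at most one degree is left undecided.

\item[$iii$)] Let $t=3$ and $m=4$, so that $a=2$ and $s=4$. Then $R/I_3$ has the WLP for every $n\ge4$. The cases $n=4,5,6$ are in \cite[Section 4]{Yu}, and $n\ge8$ is covered by Theorem~\ref{wlp}. For $n=7$, the map $A_3\to A_4$ is surjective by Theorem~\ref{key}, so it remains to show that $A_2\to A_3$ is injective.

Follow the proof of Theorem~\ref{key} $i$) with $j=2$ and $i=3$. Only the slopes of $T_4$ matter. An object \eqref{pieces} lying in degree $4$ has $|\lambda|=4-2q\le3$, so $|\lambda|\le2$. By \eqref{slopeB} its slope is at most $\frac24+\frac2{13}=\frac{17}{26}$. Hence $T_4\preceq(3,-\frac{26}{17})$. As $\cN_1$ has slope $\frac32<\frac{26}{17}$, we get $T_7\preceq(2,0)$, and injectivity follows.
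\end{itemize}
\end{examples}

Our results do not decide the SLP when $m<n<a(s+1)$. Apart from the intervals of Theorem~\ref{wlp} and the last example, they do not decide the WLP when $m<n<\frac12(a+1)(s+1)$. The construction of Section~\ref{study} is available for all sizes, however, and the last example shows that Lemma~\ref{estimate} can be improved when $j\ge2$. This suggests the following question.

\begin{question}
Let $U\subseteq H^0(\cS)$ be general. Is it true, for all $t,m,n$ and $j$, that $T_n\preceq(i-1,0)$ or $T_n\succeq(i-1,0)$?
\end{question}

A positive answer would give the WLP for every generic determinantal ring.

\begin{thebibliography}{99}

\bibitem{Ad} K.~Adiprasito, \textit{Combinatorial Lefschetz theorems beyond positivity}, arXiv:1812.10454.

\bibitem{AKOPP} K.~Adiprasito, E.~Katz, R.~Oba, S.~Papadakis and V.~Petrotou, \textit{Parseval--Rayleigh theory and Lefschetz properties of $F$-pure rings}, arXiv:2612.41352.

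\bibitem{AM} E.~Arrondo and S.~Marchesi, \textit{Jumping pairs of Steiner bundles}, arXiv:1208.0571.

\bibitem{At} M.~F.~Atiyah, \textit{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem{BK} H.~Brenner and A.~Kaid, \textit{Syzygy bundles on $\mathbb P^2$ and the weak Lefschetz property}, Illinois J. Math. \textbf{51} (2007), 1299--1308.

\bibitem{BB} R.~W.~Brockett and C.~I.~Byrnes, \textit{Multivariable Nyquist criteria, root loci, and pole placement: a geometric viewpoint}, IEEE Trans. Automat. Control \textbf{26} (1981), 271--284.

\bibitem{BH2} W.~Bruns and J.~Herzog, \textit{On the computation of $a$-invariants}, Manuscripta Math. \textbf{77} (1992), 201--213.

\bibitem{BH} W.~Bruns and J.~Herzog, \textit{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{BE} D.~A.~Buchsbaum and D.~Eisenbud, \textit{Generic free resolutions and a family of generically perfect ideals}, Adv. Math. \textbf{18} (1975), 245--301.

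\bibitem{CC} F.~Catanese and C.~Ciliberto, \textit{Symmetric products of elliptic curves and surfaces of general type with $p_g=q=1$}, J. Algebraic Geom. \textbf{2} (1993), 389--411.

\bibitem{CHS} I.~Coskun, J.~Huizenga and G.~Smith, \textit{Stability and cohomology of kernel bundles on projective space}, arXiv:2204.10247.

\bibitem{EH} Ph.~Ellia and A.~Hirschowitz, \textit{Voie ouest I: g\'en\'eration de certains fibr\'es sur les espaces projectifs et application}, J. Algebraic Geom. \textbf{1} (1992), 531--547.

\bibitem{FSS} J.-C.~Faug\`ere, M.~Safey El Din and P.-J.~Spaenlehauer, \textit{On the complexity of the generalized MinRank problem}, J. Symbolic Comput. \textbf{55} (2013), 30--58; numbering as in arXiv:1112.4411.

\bibitem{HMNW} T.~Harima, J.~Migliore, U.~Nagel and J.~Watanabe, \textit{The weak and strong Lefschetz properties for Artinian $K$-algebras}, J. Algebra \textbf{262} (2003), 99--126.

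\bibitem{HL} D.~Huybrechts and M.~Lehn, \textit{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem{Muk} S.~Mukai, \textit{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.

\bibitem{Mu} S.~Murai, \textit{Algebraic shifting of strongly edge decomposable spheres}, J. Combin. Theory Ser. A \textbf{117} (2010), 1--16.

\bibitem{Po} A.~Polishchuk, \textit{Abelian varieties, theta functions and the Fourier transform}, Cambridge University Press, 2003.

\bibitem{RSa} C.~Raicu and S.~V~Sam, \textit{Hermite reciprocity and Schwarzenberger bundles}, arXiv:2106.04495.

\bibitem{RSt} M.~Rubey and C.~Stump, \textit{Crossings and nestings in set partitions of classical types}, arXiv:0904.1097.

\bibitem{SW} D.~Soll and V.~Welker, \textit{Type-B generalized triangulations and determinantal ideals}, Discrete Math. \textbf{309} (2009), 2782--2797.

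\bibitem{We} J.~Weyman, \textit{Cohomology of vector bundles and syzygies}, Cambridge University Press, 2003.

\bibitem{Wi} A.~Wiebe, \textit{The Lefschetz property for componentwise linear ideals and Gotzmann ideals}, Comm. Algebra \textbf{32} (2004), 4601--4611.

\bibitem{Yu} H.~Yu, \textit{On the weak and strong Lefschetz properties for initial ideals of determinantal ideals with respect to diagonal monomial orders}, arXiv:2506.05193.

\end{thebibliography}

\end{document}
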